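\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hm}{\hat\mu}

\begin{document}
\title{The spectral eigenmatrices of self-affine measures under congruence transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,D}$ be the self-affine measure of an admissible pair in $\R^n$. The spectral eigenmatrix problem asks for the invertible matrices $R$ that carry some spectrum of $\mu_{M,D}$ onto a spectrum. Following Liu and Wang, we replace exact matrix identities by congruences. This preserves orthogonality, and we show how to recover completeness afterwards. For arbitrary admissible pairs, we determine when one integer spectrum survives every dilation prime to $\det M$. For digit sets whose mask zeros form a group together with $\Z^n$, such as the Sierpinski digits, we solve the eigenmatrix problem for all real $R$ when $M$ is scalar, and for all real $R$ commuting with $M^*$ when $M$ is arbitrary. If moreover $|D|$ is a prime power and the measure is singular, we solve it for all rational $R$, commuting or not, under a condition on $M$ which holds whenever $\det M$ is square-free.
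\end{abstract}

\maketitle

\section{\bf Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a \emph{spectrum} of $\mu$. The notion comes from Fuglede's work on domains \cite{Fug}, and the first singular non-atomic example is due to Jorgensen and Pedersen \cite{JP}. Their example is a \emph{self-affine measure} $\mu=\mu_{M,D}$, that is, the probability measure with
\[
\mu=\frac1{|D|}\sum_{d\in D}\mu\circ\phi_d^{-1},\qquad \phi_d(x)=M^{-1}(x+d).
\]
Throughout, $M\in M_n(\Z)$ is expanding with characteristic polynomial $\chi$, and $D\subset\Z^n$ has $q=|D|\ge2$ elements. We write $N=M^*$ for the transpose, $\cZ(f)$ for the zero set of $f$, and
\[
m_D(x)=\frac1q\sum_{d\in D}e^{2\pi i\langle d,x\rangle},\qquad D_j=D+MD+\dots+M^{j-1}D.
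\]

\begin{de}
For $S\subset\Z^n$ with $|S|=q$, we call $(M,D,S)$ a Hadamard triple if the matrix $q^{-1/2}[e^{2\pi i\langle M^{-1}d,s\rangle}]_{d\in D,s\in S}$ is unitary. The pair $(M,D)$ is admissible if such an $S$ exists.
\end{de}

\begin{thm}\cite{DHL}
If $(M,D)$ is admissible, then $\mu_{M,D}$ is spectral.
\end{thm}

All spectra of a domain have the same density. For a singular measure, by contrast, a proper dilate of a spectrum can be a spectrum \cite{LaW,DJ}. A matrix $R\in GL_n(\R)$ is a \emph{spectral eigenmatrix} of $\mu$ if there is a set $\Lambda$ such that $\Lambda$ and $R\Lambda$ are both spectra. If $R=tI$, then $t$ is a \emph{spectral eigenvalue}. The \emph{spectral eigenmatrix problem} is to find all such $R$. For the different problem in which $\Lambda$ is prescribed, see \cite{Wang} and its references.

On the line, the eigenvalues were determined for Bernoulli convolutions by Fu, He and Wen \cite{FHW}, and for consecutive digits in \cite{FH,HTW}. Kong, Li and Wang \cite{KLW} treated general Hadamard triples on the line. Answering their question, Lu \cite{Lu} found in the singular case one spectrum that serves all integers prime to the base. In higher dimensions, An, Dong and He \cite{ADH} studied the problem for planar Sierpinski measures, and Liu, Tang and Wu \cite{LTW} for a planar four-digit set. Recently Chen and Ai \cite{CA} considered integer matrices and real diagonal matrices for $p$-digit measures in $\R^n$ with $M=p\operatorname{diag}(l_1,\dots,l_n)$. These higher-dimensional works concern special digit sets and scalar or diagonal $M$.

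The main obstacle for general $M$ is that spectra are built from sums $S+NS+N^2S+\cdots$, and a matrix that does not commute with $N$ destroys this form. We remove it by an idea of Liu and Wang \cite{LW}. They observed that admissibility and orthogonality only involve torsion points. Hence the inverse of a matrix may be replaced by an integer inverse modulo $p$, and denominators may be cleared by integers congruent to $1$. We use this idea to replace a power of $N$ by a \emph{scalar}, which commutes with every $R$. Congruences do not control completeness, and our main analytic step (Lemma \ref{sparse}) restores it.

Call $\mu$ \emph{nondegenerate} if $\{k\in\Z^n:\hm(k)\ne0\}$ spans $\R^n$. Our first result answers the question of Kong, Li and Wang for integer spectra in every dimension.

\begin{thm}\label{A}
For an admissible pair $(M,D)$, the following are equivalent:

(i) $\mu_{M,D}$ is nondegenerate;

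(ii) there is $\Lambda\subset\Z^n$ such that $t\Lambda$ is a spectrum for every integer $t$ prime to $\det M$;

(iii) $\mu_{M,D}$ has a spectrum contained in $t\Z^n$ for some integer $t\ge2$.

\noindent If $\chi$ is irreducible over $\Q$, or if $\cZ(m_D)$ is finite modulo $\Z^n$, they hold exactly when $q<|\det M|$.
\end{thm}

The congruence transformation that we need for matrices is the following.

\begin{de}
An integer $e\ge1$ is a scalar exponent of $M$, with base $b\in\Z\setminus\{0\}$, if there is $C\in M_n(\Z)$ with
\begin{equation}\label{cong}
N^eC=bI\qquad\text{and}\qquad (C-I)\Z^n\subset N\Z^n.
\end{equation}
We call $M$ isoclinic if, for each prime $p$, the roots of $\chi$ of positive $p$-adic valuation all have the same valuation.
\end{de}

Every isoclinic matrix has a scalar exponent, and $e=1$ is one if $M$ is scalar or $\gcd(\chi(0),\chi'(0))=1$ (Lemma \ref{exponent}). The Newton polygon shows that $M$ is isoclinic if $\det M$ is square-free, or if $n=2$ and $\det M$ is cube-free. So is every $M$ with a scalar power.

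\begin{thm}\label{B}
Let $(M,D,S_0)$ be a Hadamard triple with $\mu_{M,D}$ nondegenerate.

(i) There is $\Lambda\subset\Z^n$ such that $R\Lambda$ is a spectrum for every nonsingular $R\in M_n(\Z)$ such that $RN=NR$ and $(M,D,RS_0)$ is a Hadamard triple.

(ii) If $M$ has a scalar exponent with base $b$, there is $\Lambda\subset\Z^n$ such that $R\Lambda$ is a spectrum for every $R\in M_n(\Z)$ with $R\equiv tI\pmod b$ for some $t$ prime to $\det M$.
\end{thm}

Exact criteria require information about the mask. We say that $D$ is of \emph{group type} if there are a lattice $G\supset\Z^n$ of index $q$ and an integer $r\ge1$ prime to $q$ such that
\begin{equation}\label{group}
G\setminus\Z^n\subset\cZ(m_D)\subset(G\setminus\Z^n)+r^{-1}\Z^n.
\end{equation}
Examples with $r=1$ are $\{0,1,\dots,q-1\}$, the Sierpinski digits $\mathcal D=\{(0,0)^t,(1,0)^t,(0,1)^t\}$, and $\mathcal D\cup\{(-1,-1)^t\}$. The planar sets $\{0,\alpha,\beta\}$ with $3\nmid\det(\alpha,\beta)$ and $\{0,\alpha,\beta,-\alpha-\beta\}$ with $2\nmid\det(\alpha,\beta)$, studied in \cite{LW}, are of group type with $r=|\det(\alpha,\beta)|$. For $R\in GL_n(\R)$ and $j\ge1$, consider the condition
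\begin{itemize}
\item[$(H_j)$] there is $S$ such that $(M^j,D_j,S)$ and $(M^j,D_j,RS)$ are both Hadamard triples.
\end{itemize}
This is a finite condition, since $S$ lies in $\Gamma=\Z^n\cap R^{-1}\Z^n$ and matters only modulo $(\det M)^j\Gamma$.

\begin{thm}\label{C}
Let $(M,D)$ be admissible, with $D$ of group type and $q<|\det M|$. Let $R\in GL_n(\Q)$.

(i) If $RN=NR$, or if $1$ is a scalar exponent of $M$, then $R$ is a spectral eigenmatrix if and only if $(H_1)$ holds.

(ii) If $q$ is a prime power and $e$ is a scalar exponent of $M$, then $R$ is a spectral eigenmatrix if and only if $(H_e)$ holds.
\end{thm}

Irrational eigenmatrices also occur, because a spectrum can lie in a proper subspace. For scalar $M$ and $r=1$, the next theorem is a complete solution of the problem.

\begin{thm}\label{D}
Let $(M,D)$ be admissible and satisfy \eqref{group} with $r=1$. Let $R\in GL_n(\R)$ commute with $N$, and let $W$ be the real span of $\Z^n\cap R^{-1}\Z^n$. Then $R$ is a spectral eigenmatrix if and only if $(H_1)$ holds and
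\[
|\det(N|_W)|>q\qquad\text{or}\qquad R(W\cap\Z^n)=RW\cap\Z^n.
\]
\end{thm}

\begin{cor}\label{E}
(i) Let $(M,D)$ be admissible, with $D$ of group type and $q<|\det M|$. The spectral eigenvalues of $\mu_{M,D}$ are exactly the quotients of two integers prime to $q$.

(ii) Let $s\ge1$ be an integer. A matrix $R\in GL_2(\R)$ is a spectral eigenmatrix of $\mu_{3sI,\mathcal D}$ if and only if there is $v$ such that $v$ and $Rv$ both lie in $\pm(1,-1)^t+3\Z^2$, where $v$ and $Rv$ must in addition be primitive if $s=1$ and $R\notin M_2(\Q)$.
\end{cor}

Section 2 contains the preliminaries and a construction of common spectra. Theorems \ref{A} and \ref{B} are proved in Section 3. Section 4 proves Theorems \ref{C} and \ref{D} and Corollary \ref{E}, and ends with an example showing that the hypothesis on $M$ cannot be omitted.

\section{\bf Preliminaries}

From now on $(M,D)$ is admissible and $\mu=\mu_{M,D}$. The digits are then distinct modulo $M\Z^n$, so $|D_j|=q^j$ and $\mu=\mu_{M^j,D_j}$. Let $\hm(\xi)=\int e^{2\pi i\langle\xi,x\rangle}d\mu(x)$ and $\hm_j(\xi)=\prod_{i=1}^jm_D(N^{-i}\xi)$. The function $\hm_j$ is $N^j\Z^n$-periodic, $\hm$ is uniformly continuous, and
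\begin{equation}\label{prod}
\hm(\xi)=\hm_j(\xi)\,\hm(N^{-j}\xi),\qquad \cZ(\hm)=\bigcup_{j\ge1}N^j\cZ(m_D).
\end{equation}
A set is \emph{orthogonal} if its nonzero differences lie in $\cZ(\hm)$. Translates of spectra are spectra.

\begin{lemma}\cite{JP}\label{JP}
For an orthogonal set $\Lambda$, the function $Q_\Lambda(\xi)=\sum_{\lambda\in\Lambda}|\hm(\xi+\lambda)|^2$ is continuous and at most $1$. The set $\Lambda$ is a spectrum if and only if $Q_\Lambda\equiv1$.
\end{lemma}

Call $E\subset\Z^n$ a \emph{$j$-block} if $(M^j,D_j,E)$ is a Hadamard triple. Equivalently, $|E|=q^j$ and $\hm_j$ vanishes on the nonzero differences of $E$. The following facts are standard.

\begin{lemma}\label{block}
Let $E$ be a $j$-block and $S$ a $1$-block.

(i) $\sum_{k\in E}|\hm_j(\xi+k)|^2=1$ for all $\xi$.

(ii) Moving each point of $E$ by a vector of $N^j\Z^n$ gives a $j$-block.

(iii) $E+N^jS$ is a $(j+1)$-block.

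(iv) $tS$ is a $1$-block for every integer $t$ prime to $\det M$.
\end{lemma}

\begin{proof}
Part (i) is Parseval's identity in $\mathbb C^{q^j}$. Parts (ii) and (iii) follow from the periodicity of $\hm_j$. For (iv), apply the Galois automorphism $\zeta\mapsto\zeta^t$ to the sums $qm_D(N^{-1}(s-s'))$, whose terms are $|\det M|$-th roots of unity.
\end{proof}

For each prime $p$ we use the Fitting decomposition
\begin{equation}\label{fit}
\Z_p^n=U_p\oplus V_p
\end{equation}
over the $p$-adic integers. Both summands are $N$-invariant, $N$ is an automorphism of $U_p$, and $N^m\to0$ on $V_p$. We have $V_p\ne0$ exactly when $p\mid\det M$.

\begin{lemma}\label{exponent}
Every isoclinic $M$ has a scalar exponent. If $M$ is scalar or $\gcd(\chi(0),\chi'(0))=1$, then $1$ is a scalar exponent.
\end{lemma}

\begin{proof}
For $p\mid\det M$, let $\alpha_p$ be the common valuation of the eigenvalues of $N$ on $V_p$. Choose $e_0\ge1$ with all $e_0\alpha_p\in\Z$, and put $b_0=\prod_pp^{e_0\alpha_p}$ and $C_0=b_0N^{-e_0}$. On $V_p\otimes\Q_p$ the eigenvalues of $C_0$ are units. By the Cayley--Hamilton theorem its positive and negative powers are bounded there, so they form a relatively compact group.

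Choose $k\ge1$ with $p^kV_p\subset NV_p$ for all these $p$. Since $I+p^k\operatorname{End}(V_p)$ is an open subgroup, some power $C=C_0^u$, $u\ge1$, restricts to an element of it for every $p\mid\det M$. Thus $(C-I)V_p\subset NV_p$. Also $(C-I)U_p\subset U_p=NU_p$ for every prime $p$. So the rational matrix $N^{-1}(C-I)$ is integral at every prime, and \eqref{cong} holds with $e=e_0u$ and $b=b_0^u$.

For scalar $M$ take $C=I$. If $\gcd(\chi(0),\chi'(0))=1$, choose $t$ with $-t\chi'(0)\equiv1\pmod{\chi(0)}$. The identity $\chi(N)=0$ gives $C:=t\chi(0)N^{-1}=-t\chi'(0)I+Nf(N)$ for some $f\in\Z[x]$. As $\chi(0)\Z^n\subset N\Z^n$, we get \eqref{cong} with $e=1$ and $b=t\chi(0)$.
\end{proof}

The next construction is the induction of Dutkay, Haussermann and Lai \cite{DHL}, arranged so that several matrices take turns. Compare \cite{KLW,Lu} for scalars on the line.

\begin{pro}\label{common}
Let $\Gamma$ be a subgroup of $\Z^n$, let $T$ be a matrix with $T\Gamma\subset\Gamma$, and let $0\in S\subset\Gamma$ with $|S|=q$. Let $\mathcal R\subset GL_n(\R)$ be countable. Assume that each $R\in\mathcal R$ satisfies:

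(a) for all $j\ge0$, $N^{-j}RT^j\Gamma\subset\Z^n$ and $N^{-j}RT^jS$ is a $1$-block;

(b) there is $\varepsilon_R>0$ such that, for all $j\ge1$ and $\gamma\in\Gamma$, some $k\in\Gamma$ has
\[
|\hm(N^{-j}R(\gamma+T^jk))|\ge\varepsilon_R.
\]
Then there is $\Lambda\subset\Gamma$ such that $R\Lambda$ is a spectrum of $\mu$ for every $R\in\mathcal R$.
\end{pro}

\begin{proof}
Let $R_1,R_2,\dots$ list $\mathcal R$, with each member occurring infinitely often. We construct $0=j_0<j_1<\cdots$ and $\{0\}=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Gamma$ such that $R\Lambda_l$ is a $j_l$-block for all $R\in\mathcal R$ and $l\ge1$.

Given $\Lambda_{l-1}$, choose $j_l>j_{l-1}$ with $|N^{-j_l}R_l\lambda|\le1/l$ for all $\lambda\in\Lambda_{l-1}$. Put
\[
\Lambda'=\Lambda_{l-1}+T^{j_{l-1}}S+\dots+T^{j_l-1}S\supset\Lambda_{l-1}.
\]
By (a) and Lemma \ref{block}(iii), every $R\Lambda'$ is a $j_l$-block. Form $\Lambda_l$ by replacing each $\gamma\in\Lambda'\setminus\Lambda_{l-1}$ with the point $\gamma+T^{j_l}k$ given by (b) for $R_l$. By (a) and Lemma \ref{block}(ii), every $R\Lambda_l$ is still a $j_l$-block. So, for $\Lambda=\bigcup_l\Lambda_l$, every $R\Lambda$ is orthogonal.

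Fix $R\in\mathcal R$ and $\xi\in\R^n$, and set
\[
Q_l=Q_{R\Lambda_l}(\xi),\qquad P_l=\sum_{\lambda\in\Lambda_{l-1}}|\hm_{j_l}(\xi+R\lambda)|^2\le1.
\]
Then $Q_l$ increases to $Q=Q_{R\Lambda}(\xi)\le1$. Let $l\to\infty$ through the indices with $R_l=R$. The factor $|\hm(N^{-j_l}(\xi+R\lambda))|$ tends to $1$ uniformly on $\Lambda_{l-1}$, so $P_l=Q_{l-1}+o(1)$. By uniform continuity, the same factor is eventually at least $\varepsilon_R/2$ on $\Lambda_l\setminus\Lambda_{l-1}$. Lemma \ref{block}(i) then gives
\[
Q_l-Q_{l-1}\ge\tfrac14\varepsilon_R^2(1-P_l).
\]
In the limit, $0\ge\frac14\varepsilon_R^2(1-Q)$. Hence $Q=1$, and Lemma \ref{JP} applies.
\end{proof}

\section{\bf The spectra under congruence transformations}

The task of this section is to verify hypothesis (b) of Proposition \ref{common}. When $T$ is a scalar, the lattice $N^{-j}RT^j\Gamma$ of permitted corrections can have index exponential in $j$, so compactness does not suffice.

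Let $W$ be an $N$-invariant subspace spanned by integer vectors, and write $W_\Z=W\cap\Z^n$. We shall use two properties:
\begin{itemize}
\item[(P1)] for every $z\in W$ there is $k\in W_\Z$ with $\hm(z+k)\ne0$;
\item[(P2)] the group generated by $\{k\in W_\Z:\hm(k)\ne0\}$ contains $N^cW_\Z$ for some $c\ge0$.
\end{itemize}
Since $W/W_\Z$ is compact, (P1) gives $\varepsilon_0>0$ such that
\begin{equation}\label{eps}
\text{for every }z\in W\text{ there is }k\in W_\Z\text{ with }|\hm(z+k)|\ge\varepsilon_0.
\end{equation}
We first derive (P1) and (P2) from nondegeneracy. The counting of carries in the next proof is familiar from the theory of self-affine tiles \cite{GH}.

\begin{lemma}\label{overlap}
Let $\mu$ be nondegenerate. Let $\Delta\supset\Z^n$ be a lattice such that $M\Delta\subset\Delta$ and $M$ is bijective on $\Delta/\Z^n$. Then $\mu$ and $\mu*\delta_h$ are mutually singular for every $h\in\Delta\setminus\{0\}$.
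\end{lemma}

\begin{proof}
The hypothesis gives $M^j\Delta\cap\Z^n=M^j\Z^n$, so the points of $D_j$ are distinct modulo $M^j\Delta$. Let $f(h)$ be the total mass of the minimum of the measures $\mu$ and $\mu*\delta_h$. The set $E=\{h\in\Delta\setminus\{0\}:f(h)>0\}$ is finite because $\mu$ has compact support. Suppose that it is not empty.

The image of $\mu$ under $M$ is $q^{-1}\sum_d\mu*\delta_d$. Since the minimum is subadditive in each argument,
\begin{equation}\label{sub}
f(h)\le\frac1q\sum_{d,d'\in D}f(Mh+d'-d).
\end{equation}
For $h\in E$, none of the vectors $Mh+d'-d$ is zero. For $g\in E$, let $\nu(g)$ count the triples $(h,d,d')\in E\times D\times D$ with $g+d=d'+Mh$. Each $d$ occurs in at most one such triple, so $\nu(g)\le q$. Summing \eqref{sub} over $E$ gives
\[
\sum_{h\in E}f(h)\le\sum_{g\in E}\frac{\nu(g)}q f(g).
\]
Hence $\nu(g)=q$ for all $g\in E$, which means $E+D\subset D+ME$. By induction, $E+D_j\subset D_j+M^jE$.

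Thus translation by an element of $E$ permutes the classes of $D_j$ modulo $M^j\Delta$, for every $j$. A nonzero multiple $g_0\in\Z^n$ of that element therefore permutes the classes of $D_j$ modulo $M^j\Z^n$. It follows that
\[
\hm_j(k)=e^{2\pi i\langle M^{-j}g_0,k\rangle}\hm_j(k),\qquad k\in\Z^n.
\]
If $\hm(k)\ne0$, the numbers $\langle M^{-j}g_0,k\rangle$ are thus integers. They tend to $0$, so they vanish for large $j$. Taking $n$ independent such vectors $k$ gives $g_0=0$, a contradiction.
\end{proof}

\begin{lemma}\label{P12}
If $\mu$ is nondegenerate, then {\rm(P1)} and {\rm(P2)} hold for $W=\R^n$.
\end{lemma}

\begin{proof}
The numbers $\hm(z+k)$, $k\in\Z^n$, are the Fourier coefficients of the periodic measure $\sum_{k\in\Z^n}(e^{2\pi i\langle z,\cdot\rangle}\mu)*\delta_k$. Its summands are mutually singular by Lemma \ref{overlap}, so it is not zero. This proves (P1).

Let $H$ be the group in (P2). It has full rank, and $NH\subset H$ because $\hm(Nk)=\hm(k)$ for $k\in\Z^n$. Its dual lattice $H^\vee\supset\Z^n$ is therefore $M$-invariant. The decreasing lattices $M^cH^\vee+\Z^n$ are eventually equal to one lattice $\Delta$. Then $M$ is surjective, hence bijective, on $\Delta/\Z^n$.

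For $h\in\Delta\subset H^\vee$, the Fourier transforms of $\mu$ and $\mu*\delta_h$ agree on $\Z^n$. The two measures thus have the same periodization, so $\mu\le\sum_{k\in\Z^n}\mu*\delta_{h+k}$. Lemma \ref{overlap} forces $h\in\Z^n$. Hence $M^cH^\vee\subset\Z^n$ for large $c$, that is, $N^c\Z^n\subset H$.
\end{proof}

The next lemma replaces a vector by a congruent one at a cost that is independent of the exponent in the modulus. Adding remote integer vectors at which $\hm$ is not small is a device of An and Lai \cite{AL}. The use of powers of the base modulo powers of fixed primes is in the spirit of \cite{KLW}.

\begin{lemma}\label{sparse}
Assume {\rm(P2)}, and let $a\ge2$ be an integer. There is $\delta>0$ with the following property. If $z\in W$, $u\ge1$ and $v\in\bigcap_{m\ge0}(N^mW_\Z+a^uW_\Z)$, then some $v'\in v+a^uW_\Z$ satisfies
\[
|\hm(z+v')|\ge\delta\,|\hm(z)|.
\]
\end{lemma}

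\begin{proof}
Embed $W_\Z$ densely in $X=\prod_{p\mid a}W_\Z\otimes\Z_p$. Decompose each factor as in \eqref{fit}, and let $\pi$ be the projection of $X$ onto $U=\prod_{p\mid a}U_p$. By (P2) there are $w_1,\dots,w_s\in W_\Z$ with $\hm(w_i)\ne0$ whose projections $\pi w_i$ generate a dense subgroup of $U$. Put $w_0=0$. Let $Y\subset U$ be the set of subsequential limits of the sequences $(N^mw_i)_{m\ge1}$, $0\le i\le s$.

We claim that, for some $h$, every element of $U$ is a sum of $h$ elements of $Y$. Choose $f\ge1$ with $N^f\equiv I\pmod{p^2}$ on each $U_p$. Then $N^{ft}=\exp(t\log N^f)$ is defined on $U_p$ and analytic in $t\in\Z_p$. Every $t\in\prod_{p\mid a}\Z_p$ is a limit of positive integers tending to infinity, so $N^{ft}\pi w_i\in Y$.

For each $p\mid a$, consider the analytic map
\[
\Z_p^s\to U_p,\qquad (t_1,\dots,t_s)\mapsto\sum_{i=1}^sN^{ft_i}(\pi w_i)_p.
\]
Its derivative at $0$ is $(t_i)\mapsto(\log N^f)\sum_it_i(\pi w_i)_p$. Now $\log N^f$ is $N^f-I$ times a matrix congruent to $I$ modulo $p$, and $N^f-I$ is nonsingular because $N$ is expanding. So the derivative is surjective over $\Q_p$. By the $p$-adic inverse function theorem \cite{Serre}, the image has nonempty interior.

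The parameters at different primes are independent. Hence the sums of $s$ elements of $Y$ contain a coset of an open subgroup $U'$ of $U$. The elements $\pi w_i\in Y$ generate the finite group $U/U'$, and $0\in Y$. The claim follows with $h=s+[U:U']$.

For large $m$ we have $N^mX\subset U+a^uX$. Therefore $v\equiv y_1+\dots+y_h\pmod{a^uX}$, where each $y_l$ is a subsequential limit of some sequence $(N^mw_{i_l})_m$. For $x\in\R^n$ and $w\in\Z^n$, \eqref{prod} gives
\[
\hm(x+N^mw)=\hm_m(x)\,\hm(N^{-m}x+w)\longrightarrow\hm(x)\hm(w)\qquad(m\to\infty).
\]
Put $\eta=\frac12\min_i|\hm(w_i)|$ and $z_0=z$. We can thus choose $m_1,\dots,m_h$ successively so that $N^{m_l}w_{i_l}\equiv y_l\pmod{a^uX}$ and $z_l=z_{l-1}+N^{m_l}w_{i_l}$ satisfies $|\hm(z_l)|\ge\eta|\hm(z_{l-1})|$. Since $W_\Z\cap a^uX=a^uW_\Z$, the lemma holds with $v'=z_h-z$ and $\delta=\eta^h$.
\end{proof}

\begin{thm}\label{transfer}
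Let $\Gamma,T,S,\mathcal R$ be as in Proposition \ref{common}. In place of (a) and (b), assume that each $R\in\mathcal R$ satisfies:

(1) $R\Gamma\subset\Z^n$, and its span $W$ is $N$-invariant and has {\rm(P1)} and {\rm(P2)};

(2) there is a nonsingular $C\in M_n(\Z)$ commuting with $N$ such that
\[
RT=NCR,\qquad CW_\Z+NW_\Z=W_\Z,
\]
and $C^jRS$ is a $1$-block for every $j\ge0$.

\noindent Then there is $\Lambda\subset\Gamma$ such that $R\Lambda$ is a spectrum for every $R\in\mathcal R$.
\end{thm}

\begin{proof}
Fix $R$. Since $N^{-j}RT^j=C^jR$, hypothesis (a) holds. For (b), put $L_j=C^jR\Gamma$. It suffices to find $\varepsilon>0$ such that every coset $z+L_j$ with $z\in W$ contains a point where $|\hm|\ge\varepsilon$.

Let $a_0=[W_\Z:R\Gamma]$ and $a=2a_0|\det(C|_W)|$. Then $a^{j+1}W_\Z\subset L_j$. Choose $c\ge1$ such that $a_0W_\Z+N^mW_\Z$ is constant for $m\ge c$. Iterating (2) gives $C^jW_\Z+N^mW_\Z=W_\Z$ for all $j,m$. Hence
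\begin{equation}\label{dense}
N^cW_\Z\subset a_0W_\Z+N^mW_\Z\subset L_j+N^mW_\Z\qquad\text{for all }j,m.
\end{equation}

The set $\sum_{i<c}N^iC^{j+i}RS=C^jR\sum_{i<c}T^iS$ is a $c$-block contained in $L_j$. By Lemma \ref{block}(i), it has a point $k_0$ with $|\hm_c(z+k_0)|\ge q^{-c/2}$. By \eqref{eps}, there is $w\in W_\Z$ with $|\hm(N^{-c}(z+k_0)+w)|\ge\varepsilon_0$. So $z'=z+k_0+N^cw$ satisfies $|\hm(z')|\ge q^{-c/2}\varepsilon_0$.

It remains to move $z'$ back into $z+L_j$. Take $m$ so large that the decreasing sequence $N^mW_\Z+a^{j+1}W_\Z$ has become constant. By \eqref{dense}, $N^cw=k_1-v$ with $k_1\in L_j$ and $v\in N^mW_\Z$. Lemma \ref{sparse} gives $v'\in v+a^{j+1}W_\Z$ with
\[
|\hm(z'+v')|\ge\delta q^{-c/2}\varepsilon_0.
\]
Here $z'+v'=z+k_0+k_1+(v'-v)\in z+L_j$, and the bound does not depend on $j$ or $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $0\in S_0$. By Lemma \ref{P12}, hypothesis (1) of Theorem \ref{transfer} holds for $\Gamma=\Z^n$ and every nonsingular integer $R$. Part (i) is the case $T=N$, $C=I$, $S=S_0$.

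For (ii), let $e,b,C$ satisfy \eqref{cong}. The matrices $R$ are nonsingular, since $\det R\equiv t^n\not\equiv0$ modulo any prime dividing $\det M$. We apply Theorem \ref{transfer} to the pair $(M^e,D_e)$, with
\[
T=bI,\qquad S=S_0+NS_0+\dots+N^{e-1}S_0.
\]
We have $RT=N^eCR$. Also $C\Z^n+N\Z^n=\Z^n$, which iterates to $C\Z^n+N^e\Z^n=\Z^n$. Finally, $C^jRS$ is congruent point by point to $\sum_{i<e}N^i(tC^jS_0)$ modulo $b\Z^n\subset N^e\Z^n$, and $tC^jS_0$ is congruent to $tS_0$ modulo $N\Z^n$. By Lemma \ref{block}, $C^jRS$ is an $e$-block, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
``(i)$\Rightarrow$(ii)'' follows from Theorem \ref{B}(i) and Lemma \ref{block}(iv), and ``(ii)$\Rightarrow$(iii)'' is clear.

``(iii)$\Rightarrow$(i)'' If $\mu$ is degenerate, some primitive $v\in\Z^n$ is orthogonal to all $k\in\Z^n$ with $\hm(k)\ne0$. Choose $k_0\in\Z^n$ with $\langle k_0,v\rangle=1$. For $t\ge2$, the function $\hm$ vanishes on $k_0+t\Z^n$. By Lemma \ref{JP}, $t\Z^n$ contains no spectrum.

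We turn to the last assertion. If $q=|\det M|$, then $D$ is a complete residue system modulo $M\Z^n$. So $m_D$ vanishes on $N^{-1}\Z^n\setminus\Z^n$, and $\hm$ vanishes on $\Z^n\setminus\{0\}$.

If $q<|\det M|$, the support of $\mu$ is Lebesgue null, so $\hm(w)\ne0$ for some $w\in\Z^n\setminus\{0\}$. The span of $\{k\in\Z^n:\hm(k)\ne0\}$ is thus a nonzero rational $N$-invariant subspace. It equals $\R^n$ if $\chi$ is irreducible. If instead $\cZ(m_D)$ is finite modulo $\Z^n$, then $\cZ(\hm)$ has no accumulation point. For each $k\in\Z^n$ and all large $m$,
\[
\hm(w+N^mk)=\hm_m(w)\,\hm(N^{-m}w+k)\ne0.
\]
Letting $k$ run through a basis shows again that the span is $\R^n$.
\end{proof}

\begin{re}
A prime divisor of $q$ can be a spectral eigenvalue. Let $M=3I$ and let $D\subset\Z^5$ consist of $0$ and the unit vectors $e_1,\dots,e_5$. Tao's $6\times6$ Hadamard matrix of cube roots of unity \cite{Tao} shows that $(M,D)$ is admissible. Since $m_D(xe_l)=(5+e^{2\pi ix})/6\ne0$, we have $\hm(e_l)\ne0$ for every $l$. By Theorem \ref{A}, $2$ is a spectral eigenvalue, although $q=6$.
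\end{re}

\section{\bf The spectral eigenmatrices of Sierpinski-type measures}

In this section $D$ satisfies \eqref{group}. Let $\mathcal O$ be the ring of rationals with denominator prime to $q$. Since $qG\subset\Z^n$, we have $G\cap\mathcal O^n=\Z^n$, so $(G+\mathcal O^n)/\mathcal O^n$ has order $q$. If $S\ni0$ is a $1$-block, then $N^{-1}S$ represents all its classes. Hence $NG\subset\mathcal O^n$, and as $qNG\subset\Z^n$, we get
\begin{equation}\label{NG}
NG\subset\Z^n.
\end{equation}
Put $A_j=N^j(G+\mathcal O^n)$ and $B_j=N^j\mathcal O^n$. Then
\begin{equation}\label{chain}
B_0\supset A_1\supset B_1\supset A_2\supset\cdots,\qquad [A_j:B_j]=q,\qquad N^j\cZ(m_D)\subset A_j\setminus B_j.
\end{equation}

We need three preparatory results. The first is a form of the tree structure of spectra, which goes back to Dutkay, Han and Sun \cite{DHS}. Its proof by equality in Bessel's inequality is of the kind used by Deng and Chen \cite{DC}.

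\begin{lemma}\label{tree}
If $\Lambda$ is a spectrum, $\lambda\in\Lambda$ and $j\ge1$, then $\Lambda$ meets every coset of $B_j$ in $\lambda+A_j$.
\end{lemma}

\begin{proof}
We may assume $0\in\Lambda$, so that $\Lambda\subset A_1$. Split $\Lambda$ into its nonempty classes $\Lambda^1,\dots,\Lambda^u$ modulo $B_1$. By \eqref{prod} and \eqref{chain}, nonzero differences within a class lie in $N\cZ(\hm)$, so each $N^{-1}\Lambda^c$ is orthogonal. Differences between classes lie in $N\cZ(m_D)$.

Fix $\xi\notin\Q^n$, and put $s_c=\sup_{\lambda\in\Lambda^c}|m_D(N^{-1}(\xi+\lambda))|^2$. Bessel's inequality in $\mathbb C^q$, applied to one point from each class, gives $\sum_cs_c\le1$. Therefore
\[
1=Q_\Lambda(\xi)\le\sum_cs_c\,Q_{N^{-1}\Lambda^c}(N^{-1}\xi)\le\sum_cs_c\le1.
\]
All zeros of $m_D$ and $\hm$ are rational, so no term in these sums vanishes. Equality thus forces $Q_{N^{-1}\Lambda^c}(N^{-1}\xi)=1$, and $|m_D(N^{-1}(\xi+\lambda))|^2=s_c$ for all $\lambda\in\Lambda^c$.

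By continuity, each $N^{-1}\Lambda^c$ is a spectrum, and $\sum_c|m_D(N^{-1}(\xi+\lambda_c))|^2\equiv1$ for fixed $\lambda_c\in\Lambda^c$. The mean of $|m_D|^2$ is $1/q$, so $u=q$. This is the case $j=1$. The general case follows by induction, applied to the spectra $N^{-1}\Lambda^c$.
\end{proof}

The second is the device of Liu and Wang \cite{LW} for clearing denominators.

\begin{lemma}\label{clear}
Let $R\in GL_n(\R)$, and let $S\ni0$ have $q^j$ points. Suppose that the nonzero differences of $S$ and of $RS$ lie in $\bigcup_{i=1}^j(A_i\setminus B_i)$. Then, for some integer $t\ge1$, those of $tS$ and of $tRS$ lie in $\bigcup_{i=1}^jN^i(G\setminus\Z^n)$. In particular, $tS$ verifies $(H_j)$.
\end{lemma}

\begin{proof}
Each of the finitely many differences has the form $N^i(g+y)$ with $g\in G\setminus\Z^n$ and $y\in\mathcal O^n$. Choose $t\equiv1\pmod q$ such that all the vectors $ty$ are integral. Then $t(g+y)\in g+\Z^n$. By \eqref{group} and \eqref{NG}, $tS$ and $tRS$ are $j$-blocks.
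\end{proof}

The third gives necessary conditions, with no hypothesis on $M$ beyond admissibility.

\begin{pro}\label{necessary}
Every spectral eigenmatrix $R\in GL_n(\R)$ satisfies $(H_1)$. If $q$ is a prime power, it satisfies $(H_j)$ for every $j$.
\end{pro}

\begin{proof}
Let $\Lambda$ and $R\Lambda$ be spectra, with $0\in\Lambda$. Then $\Lambda\subset A_1\cap R^{-1}A_1$. Put $F=A_1/B_1$, and let $H\subset F\times F$ be the image of the group $A_1\cap R^{-1}A_1$ under $x\mapsto(x,Rx)$. By Lemma \ref{tree}, both projections of $H$ are onto. So $H$ is the edge set of a regular bipartite graph on two copies of $F$, and it contains a perfect matching. Lift this matching to a set $S$, and translate $S$ so that $0\in S$. Lemma \ref{clear} gives $(H_1)$.

Now let $q=p^k$. Refine each inclusion $A_j\supset B_j$ into $k$ steps of index $p$, and number all these steps consecutively. We obtain groups
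\[
A^1\supset B^1\supset A^2\supset B^2\supset\cdots,\qquad [A^i:B^i]=p,
\]
where $A_j\setminus B_j$ is the union of the sets $A^i\setminus B^i$ with $(j-1)k<i\le jk$. Say that $x$ has \emph{level} $i$ if $x\in A^i\setminus B^i$. For a finite set $I$ of levels, an \emph{$I$-set} is a set whose nonzero differences all have levels in $I$.

An $I$-set has at most $p^{|I|}$ points, and every spectrum contains an $I$-set with exactly $p^{|I|}$ points. Both facts follow by induction on $|I|$, with $i=\min I$. For the first, split the set into its at most $p$ classes modulo $B^i$. For the second, we show that the $I$-set can be chosen through any given point $\lambda$ of the spectrum. By Lemma \ref{tree}, the spectrum has $p$ points, including $\lambda$, that represent the cosets of $B^i$ in $\lambda+A^i$. Take the union of $(I\setminus\{i\})$-sets through these points.

Form a bipartite graph on two copies of the positive integers. Join $i$ on the left to $i'$ on the right if some $x$ has level $i$ while $Rx$ has level $i'$. Let $I$ be a finite set of left vertices and $I'$ its set of neighbours. If $I'$ is finite, then $R$ maps an $I$-set of size $p^{|I|}$ in $\Lambda$ to an $I'$-set. Hence $|I'|\ge|I|$. The same holds with the two sides exchanged.

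Let $J=\{1,\dots,jk\}$. By Hall's marriage theorem, one finite matching covers the left copy of $J$ and another covers the right copy. By the Mendelsohn--Dulmage theorem \cite{MD}, the union of two such matchings contains a matching that covers both copies. In it, the edges $(i,i')$ with $i\in J$, $i'\notin J$ are as many as the edges $(l,l')$ with $l\notin J$, $l'\in J$. Pair them off. If $x$ and $y$ realize two paired edges, then $x+y$ has level $i$ and $R(x+y)$ has level $l'$. So we may replace the pair by the edge $(i,l')$.

We obtain a permutation $\sigma$ of $J$ and vectors $x_i$ of level $i$ such that $Rx_i$ has level $\sigma(i)$. Put
\[
S=\Big\{\sum_{i\in J}c_ix_i:\ c_i\in\{0,1,\dots,p-1\}\Big\}.
\]
If the integers $c_i$ satisfy $|c_i|<p$ and are not all zero, then $\sum c_ix_i$ has level $\min\{i:c_i\ne0\}$. Its image under $R$ has level $\min\{\sigma(i):c_i\ne0\}$. Thus $|S|=q^j$, and Lemma \ref{clear} gives $(H_j)$.
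\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity: This is Proposition \ref{necessary}.

Sufficiency: The set $\cZ(m_D)$ is finite modulo $\Z^n$. By Theorem \ref{A} and Lemma \ref{P12}, (P1) and (P2) hold on $\R^n$. Take $\Gamma=\Z^n\cap R^{-1}\Z^n$, which has full rank, and $\mathcal R=\{I,R\}$. A set $S$ verifying $(H_j)$ lies in $\Gamma$, and we may assume $0\in S$. If $RN=NR$ and $(H_1)$ holds, Theorem \ref{transfer} applies with $T=N$ and $C=I$.

In the remaining cases, \eqref{cong} and $(H_e)$ hold for some $e$. By Lemma \ref{clear}, we may assume that the nonzero differences of $S$ and of $RS$ lie in $\bigcup_{i=1}^eN^i(G\setminus\Z^n)$. For $g\in G$, \eqref{NG} and \eqref{cong} give
\[
(C-I)g=N^{-1}(C-I)Ng\in\Z^n.
\]
So $C$ maps each $N^i(G\setminus\Z^n)$ into itself, and $C^jS$ and $C^jRS$ are $e$-blocks for all $j$. As in the proof of Theorem \ref{B}(ii), Theorem \ref{transfer} applies to $(M^e,D_e)$ with $T=bI$.
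\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Proposition \ref{necessary}, we may assume that $(H_1)$ holds with a set $S\ni0$. Put $\Gamma=\Z^n\cap R^{-1}\Z^n$ and $\kappa=|\det(N|_W)|$. We have $N\Gamma\subset\Gamma$. So $W$ and $RW$ are $N$-invariant and spanned by integer vectors, and the restrictions of $N$ to them are similar. Let $V$ denote either space.

Since $r=1$, we have $\cZ(\hm)\subset NG\subset\Z^n$. Thus (P1) holds on $V$: take $k=-z$ if $z\in\Z^n$, and $k=0$ otherwise. The space $V$ contains $S$ or $RS$, and each of these represents $NG/N\Z^n$. Hence
\[
[NG\cap V:NV_\Z]=q,\qquad [V_\Z:NG\cap V]=\kappa/q.
\]

Case I: $\kappa>q$. The function $\hm$ has no zero on $V_\Z\setminus NG$. This set is the complement of a proper subgroup, so it generates $V_\Z$, and (P2) holds. Theorem \ref{transfer}, with $T=N$, $C=I$ and $\mathcal R=\{I,R\}$, shows that $R$ is a spectral eigenmatrix.

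Case II: $\kappa=q$. Now $V_\Z\subset NG$. Every nonzero element of $V_\Z$ is $N^jy$ with $j\ge0$ and $y\in V_\Z\setminus NV_\Z\subset N\cZ(m_D)$. So $V_\Z$ is orthogonal. If $\Lambda\ni0$ and $R\Lambda$ are spectra, then $\Lambda\subset\Gamma$. A spectrum is a maximal orthogonal set, so $\Lambda=W_\Z$ and $R\Lambda=(RW)_\Z$. Thus $RW_\Z=(RW)_\Z$.

Conversely, this equality gives $\Gamma=W_\Z$ and $R\Gamma=(RW)_\Z$. For $T=N$ and $\mathcal R=\{I,R\}$, hypothesis (a) of Proposition \ref{common} follows from $(H_1)$, and (b) follows from \eqref{eps}. So $R$ is a spectral eigenmatrix.
\end{proof}

If $q$ is prime, $(H_1)$ takes the simple form
\begin{equation}\label{prime}
\text{there is }x\in N(G\setminus\Z^n)\text{ with }Rx\in N(G\setminus\Z^n).
\end{equation}
Indeed, Lemma \ref{clear} produces $x$, and conversely we can take $S=\{0,x,\dots,(q-1)x\}$.

\begin{proof}[Proof of Corollary \ref{E}]
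(i) An eigenvalue $t$ is rational because $\cZ(\hm)\subset\Q^n$. Write $t=t_1/t_2$ in lowest terms. By $(H_1)$, some set $S\ni0$ and its dilate $tS$ both represent $F=A_1/B_1$, so $t_1F=t_2F$. A prime $p\mid q$ dividing $t_1t_2$ divides only one of the two factors. It would give $pF_p=F_p$ for the nonzero $p$-primary part of $F$, which is impossible.

Conversely, let $t_1t_2$ be prime to $q$, and let $S_0$ represent $NG/N\Z^n$. Then $t_1S_0$ and $t_2S_0$ are $1$-blocks, and Theorem \ref{C}(i) applies.

(ii) Here $N(G\setminus\Z^2)=s(\pm(1,-1)^t+3\Z^2)$, so \eqref{prime} is the existence of $v$. Given $v$, we have $|\det(N|_W)|=(3s)^{\dim W}$. This exceeds $3$ unless $s=1$ and $R\notin M_2(\Q)$. In that case $W=\R v$, and the last condition of Theorem \ref{D} says that $R$ maps the primitive vectors of $W$ to primitive vectors. Dividing $v$ by the greatest common divisor of its entries, which is prime to $3$, gives the stated form.
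\end{proof}

For a matrix that is far from diagonal, the criterion can admit very many eigenmatrices.

\begin{ex}
Let $M=\begin{bmatrix}1&3\\-2&0\end{bmatrix}$. A nonsingular integer matrix $R$ is a spectral eigenmatrix of $\mu_{M,\mathcal D}$ if and only if its second row is nonzero modulo $3$.
\end{ex}

\begin{proof}
We have $G=\Z^2+\Z(\frac13,-\frac13)^t$ and
\[
N(G\setminus\Z^2)=\{x\in\Z^2:\ x_1\equiv x_2\ (\mathrm{mod}\ 2),\ 3\nmid x_2\}.
\]
In particular, the pair is admissible. Since $\chi(x)=x^2-x+6$, Lemma \ref{exponent} and Theorem \ref{C}(i) reduce the problem to \eqref{prime}. The parity conditions can be met by doubling $x$. So \eqref{prime} says that the linear forms $x_2$ and $(Rx)_2$ are both nonzero at some point of $\mathbb F_3^2$. This happens exactly when the second form is not identically zero.
\end{proof}

Our results do not classify the irrational eigenmatrices that fail to commute with $N$, nor the noncommuting ones when $M$ is not isoclinic. The last example shows that the behaviour does change for such $M$. No congruence condition as in Theorem \ref{B}(ii), and no single condition $(H_j)$ as in Theorem \ref{C}(ii), is then sufficient.

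\begin{ex}
Let $M=\operatorname{diag}(3,9)$ and $R=\begin{bmatrix}1&0\\c&1\end{bmatrix}$ with $c\in\Z\setminus\{0\}$. Then $(M,\mathcal D)$ is admissible, and $R$ satisfies $(H_j)$ whenever $9^j\mid c$. However, $R$ is not a spectral eigenmatrix of $\mu_{M,\mathcal D}$.
\end{ex}

\begin{proof}
The set $\{0,\pm(1,-3)^t\}$ is a $1$-block. If $9^j\mid c$, then $Rx\equiv x\pmod{N^j\Z^2}$ for all $x\in\Z^2$, so $(H_j)$ follows from Lemma \ref{block}(ii).

The two coordinates of a point $x\in N^i\cZ(m_{\mathcal D})$ have $3$-adic valuations $i-1$ and $2i-1$. Let $u$ be the $3$-adic valuation of $c$. For $i>u$, the coordinates of $Rx$ have valuations $i-1$ and $u+i-1<2i-1$, so $Rx\notin\cZ(\hm)$. By Lemma \ref{tree}, every spectrum $\Lambda$ has a difference in $N^i\cZ(m_{\mathcal D})$ for each $i$. Hence $R\Lambda$ is not orthogonal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} L.-X. An, X.-H. Dong and X.-G. He, On spectra and spectral eigenmatrix problems of the planar Sierpinski measures, Indiana Univ. Math. J. 71 (2022), 913--952.

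\bibitem{AL} L.-X. An and C.-K. Lai, Arbitrarily sparse spectra for self-affine spectral measures, Anal. Math. 49 (2023), 19--42.

\bibitem{CA} J.-L. Chen and W.-H. Ai, Spectral structure and eigenmatrices of self-affine measures with $p$-digits in $\R^n$, arXiv:2609.07468.

\bibitem{DC} Q.-R. Deng and J.-B. Chen, Uniformity of spectral self-affine measures, Adv. Math. 380 (2021), 107568.

\bibitem{DHS} D. Dutkay, D. Han and Q. Sun, On the spectra of a Cantor measure, Adv. Math. 221 (2009), 251--276.

\bibitem{DHL} D. Dutkay, J. Haussermann and C.-K. Lai, Hadamard triples generate self-affine spectral measures, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DJ} D. Dutkay and P. Jorgensen, Fourier duality for fractal measures with affine scales, Math. Comp. 81 (2012), 2253--2273.

\bibitem{FH} Y.-S. Fu and L. He, Scaling of spectra of a class of random convolution on $\R$, J. Funct. Anal. 273 (2017), 3002--3026.

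\bibitem{FHW} Y.-S. Fu, X.-G. He and Z.-X. Wen, Spectra of Bernoulli convolutions and random convolutions, J. Math. Pures Appl. 116 (2018), 105--131.

\bibitem{Fug} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GH} K. Gr\"ochenig and A. Haas, Self-similar lattice tilings, J. Fourier Anal. Appl. 1 (1994), 131--170.

\bibitem{HTW} X.-G. He, M.-W. Tang and Z.-Y. Wu, Spectral structure and spectral eigenvalue problems of a class of self-similar spectral measures, J. Funct. Anal. 277 (2019), 3688--3722.

\bibitem{JP} P. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.

\bibitem{KLW} D. Kong, K. Li and Z. Wang, Rational points in Cantor sets and spectral eigenvalue problem for self-similar spectral measures, preprint, 2025.

\bibitem{LaW} I. {\L}aba and Y. Wang, On spectral Cantor measures, J. Funct. Anal. 193 (2002), 409--420.

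\bibitem{LTW} J.-C. Liu, M.-W. Tang and S. Wu, The spectral eigenmatrix problems of planar self-affine measures with four digits, Proc. Edinb. Math. Soc. 66 (2023), 897--918.

\bibitem{LW} J.-C. Liu and Z.-Y. Wang, The spectrality of self-affine measure under the similarity transformation of $GL_n(p)$, arXiv preprint, 2020.

\bibitem{Lu} Z.-Y. Lu, The spectral eigenvalue set and Beurling dimension on self-similar measures, preprint, 2025.

\bibitem{MD} N. S. Mendelsohn and A. L. Dulmage, Some generalizations of the problem of distinct representatives, Canad. J. Math. 10 (1958), 230--241.

\bibitem{Serre} J.-P. Serre, Lie Algebras and Lie Groups, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{Tao} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{Wang} Z. Wang, On infinite scalings of the canonical spectrum for self-similar spectral measures, arXiv:2511.15128.

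\end{thebibliography}
\end{document}
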